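\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Phase transition without detailed balance]{The Phase Transition of Exchange-Driven Growth without Detailed Balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exchange-driven growth has a condensation transition when its kernel satisfies detailed balance. We prove that the transition persists for an open set of bounded kernels, generic members of which violate detailed balance. For each such kernel there is a critical mass $\rho_c$. Every solution of mass $\rho\le\rho_c$ converges strongly to a unique equilibrium, and every solution of mass $\rho>\rho_c$ converges weakly to the critical equilibrium. The violation of detailed balance has to be small, but the admissible size depends neither on the mass nor on the initial data. The proof rests on an $H$-theorem for a corrected free energy. For stretched exponential critical tails we also obtain an explicit algebraic rate of convergence for all supercritical data. Finally we prove condensation for the underlying particle system, whose invariant measure is in general not of product form.
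\end{abstract}
\maketitle

\section{Introduction}

In exchange-driven growth (EDG) two clusters meet and one of them hands a monomer to the other \cite{BK}. Let $K(j,k)$ be the rate at which a cluster of size $j\ge1$ passes a monomer to a cluster of size $k\ge0$, where size $0$ stands for empty volume. The fractions $c_j(t)$ of clusters of size $j\geq0$ solve
\begin{equation}\label{edg}
\dot c_j=J_{j-1}-J_j,\qquad J_j=\lambda_jc_j-\mu_{j+1}c_{j+1},\qquad J_{-1}=0,
\end{equation}
with birth and death rates
\[
\lambda_j=\sum_{k\ge1}K(k,j)c_k,\qquad \mu_j=\sum_{k\ge0}K(j,k)c_k\quad(j\ge1),\qquad\mu_0=0 .
\]
The volume $\sum c_j=1$ and the mass $\rho=\sum jc_j$ are conserved. The system is the mean-field limit of zero-range and misanthrope processes \cite{GJ}, and its mathematical study began in \cite{E}.

The kernel satisfies \emph{detailed balance} if, for some sequence $(\beta_j)_{j\geq 0}$, the quantity
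\begin{equation}\label{R}
R(i,j)=\log\frac{K(j+1,i)}{K(i+1,j)}-\beta_j+\beta_i,\qquad i,j\ge0,
\end{equation}
vanishes identically. In that case the free energy
\begin{equation}\label{H}
H(c)=\sum_{j\ge0}c_j(\log c_j+U_j),\qquad U_j=\sum_{i<j}\beta_i,
\end{equation}
decreases in time. Esent\"urk and Vel\'azquez \cite{EV}, for product kernels, and Schlichting \cite{S}, for general detailed balance kernels, used $H$ to establish a phase transition like that of the Becker--D\"oring equations \cite{BCP}. Equilibria exist up to a critical mass, and any excess escapes to larger and larger clusters.

Detailed balance is a non-generic property, and much less is known without it. For certain sum kernels, \cite{EV} proves convergence to equilibrium if the kernel is monotone or the mass is small. For coagulation-fragmentation equations there are results for small mass \cite{FM} and, recently, for arbitrary mass and kernels close to constants \cite{BT}. None of these results covers a regime in which mass condenses. The paper \cite{EV} ends by asking whether its restriction on the mass reflects a real transition, and \cite{S} lists the large time behavior without detailed balance as largely open. The situation for particle systems is similar. Proofs of condensation rely on explicit invariant measures \cite{GSS,CG}, which exist only for special rates \cite{Co}, and other models have been studied by non-rigorous methods \cite{LG}.

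We show that the phase transition does not depend on detailed balance. We consider bounded positive kernels for which $R$ is small and $\beta_j$ decays like $j^{-\gamma}$, $0<\gamma\le1$; see (H1)--(H3) below. A typical example is
\begin{equation}\label{ex}
K(j,k)=1+pj^{-\gamma}+\eps a_k .
\end{equation}
We first construct a strict Lyapunov function (Theorem \ref{thmH}). We then obtain the complete phase diagram, for all masses and all initial data (Theorem \ref{thmP}). To our knowledge this is the first proof of the transition without detailed balance. For $\gamma<1$ we prove that the relative entropy of every supercritical solution is $O(t^{-\gamma/2})$ (Theorem \ref{thmR}). The speed of this convergence was left open in \cite{EV} even under detailed balance. Lastly we prove condensation in the invariant measure of the particle system (Theorem \ref{thmN}).

The difficulty is as follows. When $R\neq0$, the derivative of $H$ contains an error that is linear in the fluxes, while the dissipation $D$ is quadratic in them. No spectral gap is available to absorb the error. Indeed $D$ can be arbitrarily small far from the final state, either because the mass is stored in a few huge clusters or because the system is supersaturated and metastable. We split $c$ into a fluid and a condensate. The fluid lies within $O(\sqrt D)$ of a curve of local equilibria, and along a curve every force has a potential. The curve depends on the condensate, but in a suitable weak norm the condensate moves with speed $O(D)$ rather than $O(\sqrt D)$. The error is therefore a total derivative up to a small multiple of $D$.

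Several ingredients are borrowed. The separation of large clusters from a fluid near local equilibrium goes back to \cite{N}, and discrete Hardy inequalities were used for the Becker--D\"oring equations in \cite{JN,CL}. Lemma \ref{perron} is a Birkhoff-type contraction argument \cite{Bi}. The sign in Lemma \ref{diss} comes from the complex balance computation of \cite{HJ}. Entropy Lyapunov functions for slowly adapting nonlinear Markov chains on finite sets appear in \cite{BDFR}. Proposition \ref{small} adapts the small mass contraction of \cite{FM,EV}.

Section 2 contains the hypotheses, a tail estimate and the dilute regime. Section 3 proves the $H$-theorem. Section 4 treats the large time behavior and the particle system.

\section{FUNDAMENTALS}

Fix $\gamma\in(0,1]$ and $0<K_*\le K^*$. We assume throughout that, for $j\ge1$ and $k\ge0$,
\[
(H1)\qquad
\begin{gathered}
K_*\le K(j,k)\le K^*,\qquad |K(j+1,k)-K(j,k)|\le K^*j^{-1-\gamma},\\
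|K(j,k+1)-K(j,k)|\le K^*(k+1)^{-1-\gamma}.
\end{gathered}
\]
We also fix a sequence $\beta_j\to0$ such that, for some $q,j_0\ge1$,
\[
(H2)\qquad q^{-1}j^{-1-\gamma}\le\beta_j-\beta_{j+1}\le qj^{-1-\gamma}\quad\text{for }j\ge j_0 .
\]
If $\gamma=1$, (H2) includes the requirement $\liminf j\beta_j>20$. The departure from detailed balance is measured by the number $\eps$ in
\[
(H3)\qquad |R(i,j)|\le\eps,\qquad |R(i,j+1)-R(i,j)|\le\eps(j+1)^{-1-\gamma}.
\]
Since $R$ is antisymmetric, the same bound holds for differences in $i$. We call $K_*,K^*,\gamma,\beta$ the \emph{structural data}, and write $x\lesssim y$ if $x\le Cy$ with $C$ depending only on them.

\textbf{Remark.} The three bounds in (H1) define a norm on kernels. If $K^0$ satisfies (H1) and (H2) with $R=0$, then all kernels in a small neighbourhood of $K^0$ satisfy (H1)--(H3), with slightly adjusted $K_*,K^*$ and with $\eps$ as small as we like. This covers \eqref{ex} with $p>0$ ($p>20$ if $\gamma=1$), whenever $a_{k+1}-a_k=O(k^{-1-\gamma})$. Detailed balance forces
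\[
K(2,0)K(3,1)K(1,2)=K(1,1)K(2,2)K(3,0).
\]
This identity fails on an open dense set of kernels. It fails for \eqref{ex} with $a_k=1_{\{k=0\}}$ and any $\eps>0$.

We write
\[
\|g\|_0=\sum|g_j|,\qquad \|g\|_1=\sum(j+1)|g_j|,\qquad \langle\psi,g\rangle=\sum\psi_jg_j .
\]
Let $\cP$ be the set of probability vectors of finite mass, and $\cP_\eta=\{c\in\cP:c_0\le1-\eta\}$. Convergence in $\|\cdot\|_0$ is called \emph{weak}, and convergence in $\|\cdot\|_1$ \emph{strong}. Sets of the form $\{c\in\cP:\sum jc_j\le\rho\}$ are weakly compact. Weak convergence together with convergence of the mass implies strong convergence.

The right side of \eqref{edg} is a bounded quadratic map in both norms. Hence each datum in $\cP$ generates a unique global solution, which is $C^1$ in $\|\cdot\|_1$, conserves mass, and depends weakly continuously on the datum (see also \cite{E,S}). If $\rho>0$, then $c_j(t)>0$ for all $j$ and all $t>0$. The rates $\lambda_j,\mu_j$ are Lipschitz in $\|\cdot\|_0$, uniformly in $j$, and
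\begin{equation}\label{sumJ}
\sum_{j\ge0}J_j=0 .
\end{equation}
An \emph{equilibrium} is a vector $c\in\cP$ with $J_j=0$ for all $j$.

To follow the mass of large clusters, fix $\kappa\in(0,1]$, let $\phi(x)=\min(1,e^{\kappa x})$, and put
\[
\begin{gathered}
T_\ell(c)=\sum\min(j,\ell)c_j,\qquad N_\ell(c)=\sum\phi(j-\ell)c_j,\\
Y_\ell(c)=\sum c_j\int_0^j\bigl(1-\phi(x-\ell)\bigr)dx .
\end{gathered}
\]
Then $Y_\ell\uparrow\rho$ as $\ell\to\infty$, and for $\ell\ge\ell_0\ge0$
\begin{equation}\label{Y}
\bigl(1-e^{\kappa(\ell_0-\ell)}\bigr)T_{\ell_0}\le Y_\ell\le T_\ell,\qquad \partial_\ell Y_\ell=N_\ell-e^{-\kappa\ell}.
\end{equation}
We write $\dot Y_\ell$ for the derivative along \eqref{edg} at fixed $\ell$.

\begin{lemma}\label{tail}
We always have $|\dot Y_\ell|\lesssim N_\ell$. Let $\delta>0$, and let $\kappa$ be small in terms of $\delta$ and $K^*$. If $\lambda_j-\mu_j\le d$ for all $j\ge j_1$, then
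\[
\dot Y_\ell\ge-(d+\delta)N_\ell-Ce^{-\kappa\ell},\qquad C=C(d,\delta,j_1,K^*).
\]
\end{lemma}

\begin{proof}
By \eqref{sumJ},
\[
-\dot Y_\ell=\sum_jc_j\Bigl(\lambda_j\int_j^{j+1}\phi(x-\ell)dx-\mu_j\int_{j-1}^j\phi(x-\ell)dx\Bigr).
\]
Both integrals lie between $e^{-\kappa}\phi(j-\ell)$ and $e^{\kappa}\phi(j-\ell)$. The terms with $j<j_1$ are $O(e^{-\kappa\ell})$.
\end{proof}

\begin{lemma}\label{keep}
Let $c$ be a solution of mass $\rho$, and let $0<y'<y\le\rho$. Suppose that for all large $t$
\begin{equation}\label{drift}
T_{\ell_0}(c(t))\le y\quad\Longrightarrow\quad\lambda_j-\mu_j\le-2\delta\ \text{ for all }j\ge j_1 .
\end{equation}
Then $T_\ell(c(t))\ge y'$ for large $t$, where $\ell$ depends only on $y,y',\ell_0,\delta,j_1,K^*$.
\end{lemma}

\begin{proof}
Let $y''=(y+y')/2$, and let \eqref{drift} hold for $t\ge t_0$. By \eqref{Y}, if $\ell$ is large and $s\ge\ell$, then $Y_s\le y''$ implies $T_{\ell_0}\le y$. Fix $t_1>t_0$ and put $Y(t)=Y_{\ell+\delta(t_1-t)}(c(t))$. Whenever $Y(t)\le y''$, Lemma \ref{tail} and \eqref{Y} give
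\[
Y'(t)\ge-Ce^{-\kappa(\ell+\delta(t_1-t))}.
\]
For large $t_1$ we have $Y(t_0)>y''$. Hence $Y(t_1)\ge y''-Ce^{-\kappa\ell}/(\kappa\delta)$, which exceeds $y'$ if $\ell$ is large.
\end{proof}

The dilute regime needs no assumption on $R$.

\begin{proposition}\label{small}
There are $\rho_1,\eta_1>0$, depending only on $K_*$ and $K^*$, with the following properties.

(i) For $\rho\le\rho_1$ there is exactly one equilibrium of mass $\rho$. It satisfies $c_j\le2^{2-j}\rho$ for $j\ge1$, and every solution of mass $\rho$ converges to it strongly.

(ii) Every solution of mass $\rho\ge\rho_1$ lies in $\cP_{\eta_1}$ for large $t$.
\end{proposition}

\begin{proof}
Take $\rho_1\le K_*/(4K^*)$. Then
\begin{equation}\label{dilute}
T_1(c)=1-c_0\le2\rho_1\quad\Longrightarrow\quad\lambda_j-\mu_j\le-K_*/2\ \text{ for all }j\ge1 .
\end{equation}
Part (ii) follows from Lemma \ref{keep} with $y=\rho_1$ and $y'=\rho_1/2$, because $T_\ell\le\ell(1-c_0)$.

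Now let $0<\rho\le\rho_1$. The weak $\omega$-limit set $\Omega$ of a solution is compact and consists of entire orbits. By Lemma \ref{keep} with $y=\rho$, all its points have mass $\rho$. Put $F_j=\sum_{k\ge j}c_k$, so that $\dot F_j=J_{j-1}$, and let $\bar F_j=\max_\Omega F_j$. At a maximizer of $F_j$, $j\ge2$, we have $J_{j-1}=0$. Since $\lambda_j\le K^*\rho$, this gives
\[
K_*(\bar F_j-\bar F_{j+1})\le K_*c_j\le K^*\rho\,c_{j-1}\le K^*\rho\,(\bar F_{j-1}-\bar F_j).
\]
As $\bar F_j\le\rho/j\to0$, we obtain $\bar F_j\le2\rho(K^*\rho/K_*)^{j-1}$.

Let $c,\tilde c$ be two entire solutions of mass $\rho$ obeying this bound, and let $E_j=F_j-\tilde F_j$. Put $A=2K^*/K_*$ and $\|E\|=\sum_{j\ge2}A^j|E_j|$. If $\rho_1$ is small, then $\|E\|$ is bounded in time and $\sum_{j\ge1}A^j\tilde c_j\le C\rho$. Since $\sum_{j\geq1} E_j=0$, we have $|E_1|+\|c-\tilde c\|_0\le C\|E\|$. For $j\ge2$,
\[
\dot E_j=\lambda_{j-1}(E_{j-1}-E_j)-\mu_j(E_j-E_{j+1})+(\lambda_{j-1}-\tilde\lambda_{j-1})\tilde c_{j-1}-(\mu_j-\tilde\mu_j)\tilde c_j .
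\]
Hence $\frac{d}{dt}\|E\|\le(-K_*+K^*/A+C\rho)\|E\|\le-\frac14K_*\|E\|$ for small $\rho_1$, and so $E\equiv0$. There is therefore only one such entire solution. It coincides with its time translates, so it is an equilibrium, and (i) follows.
\end{proof}

\section{AN $H$-THEOREM WITHOUT DETAILED BALANCE}

In this section we fix $\eta\in(0,1)$ and allow constants to depend on $\eta$ as well. They never depend on the mass.

\begin{theorem}\label{thmH}
Assume (H1)--(H3). There are $\eps_0,a,C>0$, depending only on $\eta$ and the structural data, such that for $\eps\le\eps_0$ the following holds. There is a function $\cH$ on $\cP_\eta$ with $|\cH-H|\le C\eps$ such that
\[
\cH(c(t_2))+a\int_{t_1}^{t_2}\|J\|_0^2\,dt\le\cH(c(t_1))
\]
for every solution that stays in $\cP_\eta$ during $[t_1,t_2]\subset(0,\infty)$.
\end{theorem}

From now on $\eps$ is small in terms of $\eta$ and the structural data. We use the weak norm
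\[
\|g\|_*=\sup\bigl\{|\langle\psi,g\rangle|:\ |\psi_j|\le1,\ |\psi_{j+1}-\psi_j|\le(j+1)^{-1-\gamma}\bigr\}\le\|g\|_0 .
\]

\subsection{Dissipation and Local Equilibria}

We first identify the ratios $c_{j+1}/c_j$ that would make all fluxes vanish if the partners in each exchange were held fixed.

\begin{lemma}\label{perron}
For $c\in\cP_\eta$ there is a unique bounded sequence $m=m(c)$ with $m_0=0$ such that $\xi_j=e^{\beta_j-m_j}$ solves
\begin{equation}\label{eig}
\lambda_j\xi_j=\sum_{i\ge0}K(j+1,i)c_{i+1}\xi_i .
\end{equation}
It satisfies
\[
|m_j|\lesssim\eps,\qquad |m_{j+1}-m_j|\lesssim\eps(j+1)^{-1-\gamma},\qquad |m_j(c)-m_j(c')|\lesssim\eps\|c-c'\|_* .
\]
\end{lemma}

\begin{proof}
Let $p_j(i)=K(i+1,j)c_{i+1}/\lambda_j$, a probability vector in $i$. By \eqref{R}, equation \eqref{eig} reads $m=\mathsf Tm$, where
\[
(\mathsf Tm)_j=-\log\sum_ip_j(i)e^{R(i,j)-m_i}.
\]
The derivative of $\mathsf T$ is a stochastic matrix, and the entrywise ratio of any two of its rows is at least $(K_*/K^*)^2e^{-4\eps}$. So $\mathsf T$ is a strict contraction, in the oscillation norm, on bounded sequences modulo constants. Its fixed point solves \eqref{eig} up to a constant factor. Multiplying by $c_{j+1}$ and summing over $j$ shows that this factor is $1$, because $\sum_jK(j+1,i)c_{j+1}=\lambda_i$.

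Since $\mathsf T0=O(\eps)$, we have $m=O(\eps)$. Next,
\[
e^{-m_j}-1=\sum_ip_j(i)\bigl(e^{R(i,j)-m_i}-1\bigr).
\]
The bracket is $O(\eps)$, and $p_{j+1}(i)/p_j(i)=1+O((j+1)^{-1-\gamma})$. With (H3) this gives the bound on $m_{j+1}-m_j$. Consequently the sum is $\lambda_j^{-1}$ times the pairing of $c$ with $O(\eps)$ times a test sequence for $\|\cdot\|_*$. As $\lambda_j\ge K_*\eta$, replacing $c$ by $c'$ changes $\mathsf Tm$ by $O(\eps\|c-c'\|_*)$. The contraction property gives the last bound.
\end{proof}

Define
\[
Z=\sum_ic_{i+1}\xi_i,\qquad r_j=\frac Z{\xi_j},\qquad \nu_j=\frac{c_{j+1}}{r_j}.
\]
Then $1\lesssim r_j\lesssim1$, and $\nu$ is a probability vector. By \eqref{eig},
\begin{equation}\label{Jnu}
J_j=\lambda_j(c_j-\nu_j)-c_{j+1}\sum_iK(j+1,i)(c_i-\nu_i).
\end{equation}
For strictly positive $c$ put
\[
X_j=\log\frac{c_j}{\nu_j},\qquad D_j=(c_j-\nu_j)X_j\ge0,\qquad D=\sum_jD_j\in[0,\infty].
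\]

\begin{lemma}\label{diss}
For every bounded sequence $g\ge0$,
\[
\sum|J_j|g_j\lesssim\sqrt D\Bigl(\sum(c_j+c_{j+1})g_j^2\Bigr)^{1/2},\qquad\sum|J_jX_j|\lesssim D\lesssim\sum J_jX_j .
\]
In particular $\|J\|_0\lesssim\sqrt D$.
\end{lemma}

\begin{proof}
We have $|c_j-\nu_j|^2\le D_j(c_j+\nu_j)$, so $\|c-\nu\|_0\lesssim\min(1,\sqrt D)$. The first bound now follows from \eqref{Jnu} and the Cauchy--Schwarz inequality. Separating $|X_j|\le1$ from $|X_j|>1$ gives $\sum(c_j+\nu_j)|X_j|\lesssim\sqrt D+D$. With \eqref{Jnu} this gives the second bound.

For the third, note that $J_j=\lambda_j\nu_j(e^{X_j}-e^{O(1)})$. So $J_jX_j\ge C^{-1}D_j-C(c_j+c_{j+1})$, and $\sum J_jX_j=\infty$ if $D=\infty$. Suppose $D<\infty$, and let $W_{ij}=c_{j+1}K(j+1,i)\nu_i$. Both marginals of $W$ equal $\lambda\nu$, and $J_j=\sum_iW_{ij}(e^{X_j}-e^{X_i})$. Therefore
\[
\sum_jJ_jX_j=\sum_{i,j}W_{ij}\bigl[e^{X_i}(X_i-X_j-1)+e^{X_j}\bigr].
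\]
Each bracket is nonnegative and $W_{ij}\gtrsim\nu_i\nu_j$. With $\nu_i\nu_j$ in place of $W_{ij}$, the sum equals $D$.
\end{proof}

Next we define a chemical potential $\theta$. Let $m[\cdot]$ be the continuous function on $\mathbb R$ which equals $m_j$ at $\beta_j$ for $j\ge j_0$, is affine between these points, and is constant on each side of $[0,\beta_{j_0}]$. By (H2) and Lemma \ref{perron}, its Lipschitz constant is $O(\eps)$. For $\theta\in\mathbb R$ put
\[
M_j(c,\theta)=m_j(c)-m(c)[\theta],\qquad
v_j(\theta)=\begin{cases}1,&j<j_0,\\ |\theta-\beta_j|,&j\ge j_0.\end{cases}
\]
Then
\begin{equation}\label{M}
|M_j(c,\theta)|\lesssim\eps v_j(\theta),\qquad |M_j(c,\theta)-M_j(c',\theta')|\lesssim\eps\bigl(\|c-c'\|_*+|\theta-\theta'|\bigr).
\end{equation}
Let $\theta(c)$ be the unique root of $\theta=\log Z+m[\theta]$. It is Lipschitz in $\|\cdot\|_0$ and takes its values in a fixed compact interval $I\ni0$. With $\theta=\theta(c)$,
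\begin{equation}\label{logr}
\log r_j=\theta-\beta_j+M_j(c,\theta).
\end{equation}
The centering at $\theta$ makes $M_j$ vanish at the critical cluster size, where $\beta_j=\theta$. This is why the first bound in \eqref{M} holds.

For $\theta\in I$ define
\[
V_j=1+\sum_{i<j}v_i,\qquad w_j=v_j^2+(j+1)^{-1-\gamma}.
\]
Consecutive terms of $V$ are comparable, and so are those of $w$. Also $V_j\lesssim j+1$ and $w_j\ge(j+1)^{-2}$. With $h=\lfloor j/2\rfloor$, the triangle inequality gives $V_j\ge\sum_{j_0\le i<h}(\beta_i-\beta_{i+h})$. For large $j$ this is $\gtrsim j^{1-\gamma}$ if $\gamma<1$, and at least $b\log j$ with some $b>20$ if $\gamma=1$. Hence, uniformly in $\theta$,
\begin{equation}\label{sum}
\sum_j(j+1)^4e^{-V_j/4}\lesssim1 .
\end{equation}

For a sequence $M$ with $|M_j|\le v_j/4$, let $\Pi(\theta,M)$ be the probability vector with
\[
\log\frac{\Pi_{j+1}}{\Pi_j}=\begin{cases}\theta-\beta_j+M_j,&j<j_0,\\ -v_j+M_j,&j\ge j_0.\end{cases}
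\]
Then $\Pi_0,\Pi_1\gtrsim1$ and $\Pi_j\lesssim e^{-3V_j/4}$. By \eqref{sum},
\begin{equation}\label{Pi}
\|\Pi(\theta,M)-\Pi(\theta',M')\|_1\lesssim|\theta-\theta'|+\sup_j|M_j-M_j'| .
\end{equation}
The following lemma gives the state of the fluid in the presence of a condensate $n$.

\begin{lemma}\label{family}
Let $\theta\in I$, and let $n\ge0$ have finite mass, with $n_0=0$ and $\|n\|_0\le1$. There is a unique pair $\pi=\pi(\theta,n)$, $\bar M=\bar M(\theta,n)$ with $|\bar M_j|\le v_j/4$ and
\[
\pi=(1-\|n\|_0)\,\Pi(\theta,\bar M),\qquad\bar M=M(\pi+n,\theta).
\]
Put $G_j=\sum_{i<j}\bar M_i$. Then $|\bar M_j|\lesssim\eps v_j$ and $|G_j|\lesssim\eps V_j$. For two sets of parameters, with $d=|\theta-\theta'|+\|n-n'\|_*$,
\[
\|\pi-\pi'\|_1\lesssim d,\qquad|\bar M_j-\bar M_j'|\lesssim\eps d,\qquad|G_j-G_j'|\lesssim\eps jd .
\]
\end{lemma}

\begin{proof}
All vectors $(1-\|n\|_0)\Pi(\theta,M)+n$ lie in a fixed set $\cP_{\eta'}$, on which \eqref{M} also holds. By \eqref{M} and \eqref{Pi}, the map defining $\bar M$ preserves the set $\{|M_j|\le v_j/4\}$. It is Lipschitz in $M$, $\theta$ and $n$ with constant $O(\eps)$. The contraction principle gives all the claims.
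\end{proof}

\subsection{Fluid and Condensate}

Let $c\in\cP_\eta$ be positive and $\theta=\theta(c)$. Let $k$ be the first index $k\ge j_0$ with $\beta_k<\theta$, so that $k=\infty$ exactly when $\theta\le0$. Put
\[
\hat c_j=c_0\prod_{i<j}r_i\quad(j\le k),\qquad\hat c_j=0\quad(j>k).
\]
By \eqref{M} and \eqref{logr}, $\hat c_j\lesssim e^{-3V_j/4}$.

\begin{lemma}\label{hardy}
We have $\sum_jw_j(\sqrt{c_j}-\sqrt{\hat c_j})^2\lesssim D$. If $k<\infty$, then also $w_k\hat c_k\lesssim D$.
\end{lemma}

\begin{proof}
Put $y_j=\sqrt{c_j}$, $s_j=\sqrt{r_j}$ and $e_j=y_{j+1}-s_jy_j$. Since $D_j\ge4(\sqrt{c_j}-\sqrt{\nu_j})^2$, we have $\sum e_j^2\lesssim D$. By \eqref{M} and \eqref{logr}, $s_j\le1$ for $j_0\le j<k$ and $s_j>1$ for $j\ge k$. Moreover, by (H2) and Lemma \ref{perron},
\[
(1-s_j)^2+s_j-s_{j-1}\gtrsim w_j\qquad(j>j_0).
\]
The identity $(x'-sx)^2=s(x'-x)^2+(1-s)x'^2+s(s-1)x^2$ gives, for any real sequence $x$ and $p<p'$,
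\begin{multline}\label{gs}
\sum_{j=p}^{p'-1}(x_{j+1}-s_jx_j)^2\ge s_p(s_p-1)x_p^2+(1-s_{p'-1})x_{p'}^2\\
+\sum_{p<j<p'}\bigl[(1-s_j)^2+s_j-s_{j-1}\bigr]x_j^2 .
\end{multline}

First take $x_j=y_j-\sqrt{\hat c_j}$. Then $x_0=0$ and $x_{j+1}-s_jx_j=e_j$ for $j<k$, so $x_j^2\lesssim D$ for $j\le j_0$. If $k>j_0$, apply \eqref{gs} with $p=j_0$ and $p'=k$, letting $p'\to\infty$ if $k=\infty$. The boundary term at $p'$ is nonnegative, and we get $\sum_{j<k}w_jx_j^2\lesssim D$. If $k<\infty$, one more step of the recursion gives $w_kx_k^2\lesssim D$.

If $k<\infty$, also apply \eqref{gs} to $x=y$, with $p=k$ and $p'\to\infty$. The boundary term at $k$ is nonnegative, so $\sum_{j>k}w_jy_j^2\lesssim D$. One step back gives $w_ky_k^2\lesssim D$, and hence $w_k\hat c_k\lesssim D$.
\end{proof}

Fix a constant $C_0\ge2$ such that always $4\hat c_j\le C_0e^{-V_j/2}$. Fix a nondecreasing $C^1$ function $\chi$ which vanishes on $(-\infty,\frac14]$ and equals $1$ on $[\frac12,\infty)$. We define the \emph{fluid} $f$ and the \emph{condensate} $n$ by
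\[
f_j=\int_0^{c_j}\chi\Bigl(\frac{\log(C_0/s)}{V_j}\Bigr)ds,\qquad n_j=c_j-f_j .
\]
Let $S=\{j:c_j>C_0e^{-V_j/2}\}$, and note that $0\notin S$. Outside $S$ we have $f_j=c_j$. On $S$,
\[
4\hat c_j\le C_0e^{-V_j/2}\le f_j\le\min\bigl(c_j,C_0e^{-V_j/4}\bigr).
\]
In particular $\|f\|_1\lesssim1$.

\begin{lemma}\label{static}
We have $\sum_{j\in S}w_jc_j\lesssim D$ and $\|f-\pi(\theta,n)\|_1\lesssim\sqrt D$.
\end{lemma}

\begin{proof}
The first bound follows from Lemma \ref{hardy}, since $c_j\ge4\hat c_j$ on $S$. For every $j$ we have $|\sqrt{f_j}-\sqrt{\hat c_j}|\le|\sqrt{c_j}-\sqrt{\hat c_j}|$. So Lemma \ref{hardy}, the Cauchy--Schwarz inequality and \eqref{sum} give $\|f-\hat c\|_1\lesssim\sqrt D$.

Let $\hat\Pi=\Pi(\theta,M(c,\theta))$ and $\sigma=c_0/\hat\Pi_0\lesssim1$. Then $\hat c_j=\sigma\hat\Pi_j$ for $j\le k$. For $j>k$ we have $\sigma\hat\Pi_j\le\hat c_k\lesssim(k+1)^2D$, and therefore
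\[
\sum_{j>k}(j+1)\sigma\hat\Pi_j\lesssim\sqrt D\sum_j(j+1)^2e^{-3V_j/8}\lesssim\sqrt D .
\]
Thus $\|f-\sigma\hat\Pi\|_1\lesssim\sqrt D$. Since $\sum f_j=1-\|n\|_0$, the same bound holds with $1-\|n\|_0$ in place of $\sigma$. By \eqref{Pi} and \eqref{M},
\[
\|(1-\|n\|_0)\hat\Pi-\pi\|_1\lesssim\sup_j|M_j(f+n,\theta)-M_j(\pi+n,\theta)|\lesssim\eps\|f-\pi\|_1 .
\]
For small $\eps$ this term can be absorbed.
\end{proof}

Now let $c(t)$ be a positive solution in $\cP_\eta$. Then $\theta(t)$ is Lipschitz, and $|\dot\theta|\lesssim\|J\|_0\lesssim\sqrt D$ almost everywhere. The next lemma says that the condensate is slower by a full order.

\begin{lemma}\label{slow}
The maps $t\mapsto f(t),n(t)$ are Lipschitz in $\|\cdot\|_1$. For almost every $t$, and every sequence $\psi$ with $|\psi_j|\le V_j$ and $|\psi_{j+1}-\psi_j|\le\sqrt{w_j}$,
\[
|\langle\psi,\dot n\rangle|\lesssim D .
\]
In particular $\|n(t')-n(t)\|_*\lesssim\int_t^{t'}D$ for $t<t'$.
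\end{lemma}

\begin{proof}
Put $\chi_j=\chi(V_j^{-1}\log(C_0/c_j))$, which equals $1$ outside $S$. Then
\[
\dot n_j=(1-\chi_j)\dot c_j-\frac{\partial f_j}{\partial V_j}\dot V_j,\qquad
\Bigl|\frac{\partial f_j}{\partial V_j}\Bigr|\lesssim\frac{\min(c_j,e^{-V_j/4})}{V_j}1_{\{j\in S\}},
\]
and $|\dot V_j|\le j|\dot\theta|$. With \eqref{sum} this gives the Lipschitz property. By Lemma \ref{static} and \eqref{sum}, the second term contributes to $\langle\psi,\dot n\rangle$ at most
\[
C\sqrt D\sum_{j\in S}j\sqrt{c_j}\,e^{-V_j/8}\lesssim D .
\]

The first term contributes
\[
\sum_jJ_j\bigl[(\psi_{j+1}-\psi_j)(1-\chi_{j+1})-\psi_j(\chi_{j+1}-\chi_j)\bigr].
\]
The bracket vanishes unless $j$ lies in $S'=\{j:j\in S\text{ or }j+1\in S\}$. Since $\chi$ is Lipschitz and constant on $[1,\infty)$, and $\log(c_{j+1}/c_j)=\log r_j-X_j$,
\[
V_j|\chi_{j+1}-\chi_j|\lesssim\Bigl|\log\frac{c_{j+1}}{c_j}\Bigr|+V_{j+1}-V_j\lesssim|X_j|+v_j .
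\]
So the bracket is $O(|X_j|+\sqrt{w_j})$. If only one of $j,j+1$ lies in $S$, the value of $c$ at the other index is at most a constant times its value at that one. Hence $\sum_{j\in S'}w_j(c_j+c_{j+1})\lesssim D$, and Lemma \ref{diss} finishes the proof.
\end{proof}

\subsection{The Lyapunov Function}

With $G$ and $\pi$ from Lemma \ref{family}, define
\[
\Lambda(\theta,n;f)=\langle G(\theta,n),f\rangle-\int_0^\theta\langle\partial_\theta G(s,n),\pi(s,n)\rangle\,ds
\]
and
\begin{equation}\label{cH}
\cH(c)=H(c)-\Lambda\bigl(\theta(c),n(c);f(c)\bigr).
\end{equation}
If $R=0$, then $\Lambda=0$ and $\cH=H$.

\begin{lemma}\label{Lam}
If $\|f\|_1\lesssim1$, then $|\Lambda|\lesssim\eps$ and
\[
|\Lambda(\theta',n';f)-\Lambda(\theta,n;f)|\lesssim\eps\|n'-n\|_*+\eps|\theta'-\theta|\bigl(\|f-\pi(\theta,n)\|_1+|\theta'-\theta|\bigr).
\]
\end{lemma}

\begin{proof}
The first bound is clear from Lemma \ref{family}. At fixed $n$, the difference is $\int_\theta^{\theta'}\langle\partial_\theta G,f-\pi\rangle ds$, and $|\partial_\theta G_j|\lesssim\eps j$. At fixed $\theta$, write $\Delta G$ and $\Delta\pi$ for the changes when $n$ is replaced by $n'$. After an integration by parts, the integral in $\Lambda$ changes by
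\[
\int_0^\theta\langle\partial_\theta G(s,n'),\Delta\pi\rangle ds+\langle\Delta G,\pi(\cdot,n)\rangle\Big|_0^\theta-\int_0^\theta\langle\Delta G,\partial_\theta\pi(s,n)\rangle ds .
\]
By Lemma \ref{family}, each of these terms and $\langle\Delta G,f\rangle$ is $O(\eps\|n'-n\|_*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmH}]
By \eqref{logr}, $\log(c_{j+1}/c_j)+\beta_j=-X_j+\theta+M_j$, where $M_j=M_j(c,\theta)$. Hence
\[
\frac d{dt}\sum_{j\le p}c_j(\log c_j+U_j)=\sum_{j<p}J_j(-X_j+\theta+M_j)-J_p(\log c_p+U_p+1).
\]
We have $-J_p\log c_p\le K^*c_p|\log c_p|$, $c_p\le\rho/p$ and $U_p=o(p)$. So the last term is bounded above by a quantity that tends to $0$ uniformly in time. Let $p\to\infty$ and use Fatou's lemma, which applies because $J_jX_j\ge-C(c_j+c_{j+1})$. With \eqref{sumJ} and Lemma \ref{diss} we get, for some $a_1>0$,
\begin{equation}\label{dH}
H(c(t_2))-H(c(t_1))\le\int_{t_1}^{t_2}\Bigl(-a_1D+\sum_jJ_jM_j\Bigr)dt .
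\end{equation}
In particular $D$ is integrable on $[t_1,t_2]$.

By Lemmas \ref{slow} and \ref{Lam}, $t\mapsto\Lambda(\theta,n;f)$ is absolutely continuous. Since $|\dot\theta|\,\|f-\pi\|_1\lesssim D$ by Lemma \ref{static}, its derivative is, almost everywhere,
\[
\frac{d\Lambda}{dt}=\langle G,\dot f\rangle+O(\eps D)=\langle G,\dot c\rangle-\langle G,\dot n\rangle+O(\eps D).
\]
Lemma \ref{slow} applies to $G$ divided by a constant times $\eps$, so $\langle G,\dot n\rangle=O(\eps D)$. Also $\langle G,\dot c\rangle=\sum J_j\bar M_j$. By \eqref{M} and Lemma \ref{static},
\[
\Bigl|\sum_jJ_j(\bar M_j-M_j)\Bigr|\lesssim\eps\|J\|_0\|f-\pi\|_1\lesssim\eps D .
\]
Thus $d\Lambda/dt=\sum J_jM_j+O(\eps D)$. Subtracting this from \eqref{dH} gives, for small $\eps$,
\begin{equation}\label{HD}
\cH(c(t_2))+\frac{a_1}2\int_{t_1}^{t_2}D\,dt\le\cH(c(t_1)).
\end{equation}
The theorem follows since $\|J\|_0^2\lesssim D$.
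\end{proof}

\section{THE PHASE TRANSITION}

We now take $\eta=\eta_1$ from Proposition \ref{small}, so that constants again depend only on the structural data.

\subsection{Equilibria and Asymptotic Behavior}

\begin{theorem}\label{thmP}
Assume (H1)--(H3). There is $\eps_0>0$, depending only on the structural data, such that for $\eps\le\eps_0$ there is a critical mass $\rho_c\in(0,\infty)$ with the following properties.

(i) For $\rho\le\rho_c$ there is exactly one equilibrium $c^\rho$ of mass $\rho$. There is no equilibrium of mass $\rho>\rho_c$.

(ii) Every solution of mass $\rho\le\rho_c$ satisfies $\|c(t)-c^\rho\|_1\to0$.

(iii) Every solution of mass $\rho>\rho_c$ satisfies $\|c(t)-c^{\rho_c}\|_0\to0$, and hence
\[
\lim_{\ell\to\infty}\lim_{t\to\infty}\sum_{j>\ell}jc_j(t)=\rho-\rho_c .
\]
Moreover $\rho_c=\sum je^{-U_j}/\sum e^{-U_j}+O(\eps)$.
\end{theorem}

We first describe the set $\cE$ of all equilibria. Write $\pi^\theta=\pi(\theta,0)$, let $\rho(\theta)$ be its mass, and define $\rho_c=\rho(0)$. The formula for $\rho_c$ in the theorem follows from \eqref{Pi}.

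\begin{lemma}\label{equi}
For $\theta\in I$ with $\theta\le0$, the vector $\pi^\theta$ is an equilibrium, and $\rho(\theta)$ is continuous and strictly increasing on this range. Every equilibrium of mass at least $\rho_1$ is of this form. Consequently $\rho_c\ge\rho_1$, all equilibria have mass at most $\rho_c$, and distinct equilibria have distinct masses.
\end{lemma}

\begin{proof}
Let $\theta\le0$ and $c=\pi^\theta$. Then $c_{j+1}/c_j=\exp(\theta-\beta_j+M_j(c,\theta))$ is a constant multiple of $r_j(c)$. So $\nu$ is a multiple of $c$. Both are probability vectors, hence $\nu=c$, and $J=0$ by \eqref{Jnu}. By Lemma \ref{family}, each ratio $\pi^\theta_{j+1}/\pi^\theta_j$ is strictly increasing in $\theta$. Therefore so is the mean $\rho(\theta)$.

An equilibrium $c$ of mass at least $\rho_1$ is positive, and it lies in $\cP_\eta$ by Proposition \ref{small}(ii). It has $D=0$ by Lemma \ref{diss}. Lemma \ref{hardy} then forces $k=\infty$, that is, $\theta(c)\le0$. Lemma \ref{static} gives $n=0$ and $c=\pi^{\theta(c)}$. The remaining claims follow from Proposition \ref{small}(i).
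\end{proof}

\begin{lemma}\label{near}
For each $y<\rho_c$ there are $\ell_0,j_1,\delta,\delta'>0$ such that every $c\in\cP$ with $\inf_{\bar c\in\cE}\|c-\bar c\|_0<\delta'$ and $T_{\ell_0}(c)\le y$ satisfies $\lambda_j-\mu_j\le-2\delta$ for all $j\ge j_1$.
\end{lemma}

\begin{proof}
Let $\|c-\bar c\|_0<\delta'$ with $\bar c\in\cE$. If $\bar c$ has mass at most $\rho_1$ and $\delta'\le\rho_1$, the conclusion follows from \eqref{dilute}. Otherwise $\bar c=\pi^\theta$. These vectors have uniformly bounded second moments. So for large $\ell_0$, and then small $\delta'$, the bound $T_{\ell_0}(c)\le y$ implies $\rho(\theta)\le(y+\rho_c)/2$. Hence $\theta\le-\theta_0$ for some $\theta_0>0$ depending on $y$. At $\bar c$, for $j\ge j_0$,
\[
\frac{\lambda_j}{\mu_{j+1}}=\frac{\pi^\theta_{j+1}}{\pi^\theta_j}\le e^{-3\theta_0/4},\qquad|\mu_{j+1}-\mu_j|\le K^*j^{-1-\gamma}.
\]
This proves the claim at $\bar c$. It extends to $c$ after decreasing $\delta$ and $\delta'$.
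\end{proof}

\begin{proof}[Proof of Theorem \ref{thmP}]
By Proposition \ref{small} we may assume $\rho\ge\rho_1$, and then $c(t)\in\cP_\eta$ for large $t$. We have $H\ge-\log\sum e^{-U_j}$, so $\cH$ is bounded below. Theorem \ref{thmH} gives $\int^\infty\|J\|_0^2\,dt<\infty$. Since $\|J\|_0$ is Lipschitz in time, it tends to $0$. Thus every weak limit point of $c(t)$ is an equilibrium, and its mass is at most $\min(\rho,\rho_c)$.

By Lemma \ref{near}, the implication \eqref{drift} holds at large times for every $y<\min(\rho,\rho_c)$. Since $T_\ell$ is weakly continuous, Lemma \ref{keep} shows that every limit point has mass exactly $\min(\rho,\rho_c)$. So an equilibrium of this mass exists. It is unique by Lemma \ref{equi}, and $c(t)$ converges to it weakly. If $\rho\le\rho_c$ no mass is lost, and the convergence is strong.
\end{proof}

\subsection{Rate of Convergence above the Critical Mass}

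Put $\cR(c)=\sum c_j\log(c_j/c^{\rho_c}_j)$. The next theorem requires no moment of the initial datum beyond its mass.

\begin{theorem}\label{thmR}
Assume (H1)--(H3) with $\gamma<1$ and $\eps\le\eps_0$, where $\eps_0$ depends only on the structural data. For every solution of mass $\rho>\rho_c$ there is $C$ such that, for $t\ge1$,
\[
\cR(c(t))\le Ct^{-\gamma/2},\qquad\|c(t)-c^{\rho_c}\|_0\le Ct^{-\gamma/4}.
\]
\end{theorem}

\begin{proof}
The second bound follows from the first by Pinsker's inequality. It is enough to consider large $t$. Recall that $c^{\rho_c}=\pi^0$ and $\theta(\pi^0)=0$. With $G^0=G(0,0)$,
\[
\log\pi^0_j=\log\pi_0^0-U_j+G^0_j,\qquad|G_j^0|\lesssim\eps j^{1-\gamma},
\]
and $U_j$ is comparable to $j^{1-\gamma}$ for large $j$. Since $c(t)\to\pi^0$ weakly, we have $\theta\to0$, $f\to\pi^0$ strongly, and $\min S\to\infty$. Also $|\theta|\lesssim\|c-\pi^0\|_0\lesssim\sqrt\cR$.

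\emph{Step 1: $E=\cH-\log\pi_0^0$ is comparable to $\cR$.} Write $\cR=\sum h(c_j,\pi_j^0)$ with $h(x,y)=x\log(x/y)-x+y\ge0$. If $j\in S$ and $c_j>e^{-3U_j/4}$, then $h(c_j,\pi^0_j)\gtrsim j^{1-\gamma}c_j$. For any other $j\in S$,
\[
\tfrac32U_j\le V_j(\theta)\le U_j+j|\theta|+O(1),
\]
so $|\theta|\gtrsim j^{-\gamma}$. The sum of $j^{1-\gamma}c_j$ over these indices is therefore $O(\theta^2\sum j^{1+\gamma}e^{-3U_j/4})$. Altogether $\sum_{j\in S}j^{1-\gamma}c_j\lesssim\cR$. It follows that $\sum(\sqrt{f_j}-\sqrt{\pi_j^0})^2\lesssim\cR$, and then $\|f-\pi^0\|_1\lesssim\sqrt\cR$ by \eqref{sum}. Lemma \ref{Lam} now gives $\Lambda(\theta,n;f)=\langle G^0,f\rangle+O(\eps\cR)$. Hence
\[
E=\cR+\langle G^0,n\rangle+O(\eps\cR)=(1+O(\eps))\cR .
\]

\emph{Step 2: $\cR\le C(\theta^2+D^\sigma)$, where $\sigma=\gamma/(2+\gamma)$.} From here on $C$ may depend on the solution. We may assume $D\le1$, since $\cR$ is bounded. By Lemma \ref{static}, $\sum_Sj^{-1-\gamma}c_j\lesssim D$. Interpolation with the mass gives
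\[
\sum_{j\in S}c_j\le CD^{1/(2+\gamma)},\qquad\sum_{j\in S}j^{1-\gamma}c_j\le CD^\sigma .
\]
By Lemmas \ref{family} and \ref{static}, $\|f-\pi^\theta\|_1+\|c-\pi^\theta\|_0\le CD^{1/(2+\gamma)}$.

On sets of bounded mass, $\sum c_j\log c_j$ is H\"older continuous in $\|\cdot\|_0$ with exponent $\gamma$. To see this, let $3\alpha=1-\gamma$. The function $x\log x$ is H\"older continuous on $[0,1]$ with exponent $1-\alpha$, and $\sum|g_j|^{1-\alpha}\lesssim\|g\|_0^{\gamma}\|g\|_1^{2\alpha}$. Since $|\log\pi_j^0|\lesssim(j+1)^{1-\gamma}$, we conclude that $\cR(c)\le\cR(\pi^\theta)+CD^\sigma$. Finally $\cR(\pi^\theta)\lesssim\theta^2$, because $|\log(\pi_j^\theta/\pi_j^0)|\lesssim(j+1)|\theta|$.

\emph{Step 3: for every $\delta>0$ and large $t$, $\theta^2\le C(\delta tD+D^\sigma)$, with $C$ independent of $\delta$.} At $\pi^0$ we have $\lambda_j-\mu_j\to0$ as $j\to\infty$. So along the solution $\lambda_j-\mu_j\le\delta$ for $j\ge j_1$ and $t\ge t_1$. By Lemma \ref{tail} and \eqref{Y},
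\[
\frac d{dt}Y_{\ell+2\delta t}(c(t))\ge-C_\delta e^{-\kappa(\ell+2\delta t)}.
\]
For large $\ell$, the difference $\rho-Y_{\ell+2\delta t}(c(t))$ is therefore small for all $t\ge t_1$. It dominates $\sum(j-\ell-2\delta t)_+c_j$. Hence the mass carried by sizes $j>5\delta t$ tends to $0$.

The mass of $n$ tends to $\rho-\rho_c$. So for large $t$ the indices $j\in S$ with $j\le5\delta t$ carry mass at least $(\rho-\rho_c)/2$. If half of this mass sits where $v_j\ge|\theta|/2$, Lemma \ref{static} gives $\theta^2\le C\delta tD$. Otherwise half of it sits where $\beta_j>|\theta|/2$, so that $j\lesssim|\theta|^{-1/\gamma}$. Then Lemma \ref{static} gives $|\theta|^{(2+\gamma)/\gamma}\le CD$, that is, $|\theta|\le CD^\sigma$.

\emph{Step 4.} The three steps give $E\le C(\delta tD+D^\sigma)$. Fixing $\delta$ small, we obtain for large $t$ and some $a_2>0$
\[
\frac{a_1}2D\ge\min\bigl(E/t,\ a_2E^{1+2/\gamma}\bigr).
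\]
By \eqref{HD}, $E'\le-\min(E/t,a_2E^{1+2/\gamma})$ in the sense of distributions. For large $A$, the function $At^{-\gamma/2}$ is a supersolution of this inequality. The theorem follows.
\end{proof}

\subsection{Condensation in the Particle System}

Place $N$ particles on $L$ sites. A particle jumps from a site with $j\ge1$ particles to another given site with $k$ particles at rate $K(j,k)/L$. This finite Markov chain is irreducible, so it has a unique invariant law. Let $c^L_j$ be the fraction of sites holding $j$ particles under that law.

\begin{theorem}\label{thmN}
Under the hypotheses of Theorem \ref{thmP}, let $L\to\infty$ with $N/L\to\rho\in(0,\infty)$. Then $\|c^L-c^{\min(\rho,\rho_c)}\|_0\to0$ in probability. In particular, for $\rho>\rho_c$ the density of particles on sites with more than $\ell$ particles tends to $\rho-\rho_c$ in probability, as $L\to\infty$ and then $\ell\to\infty$.
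\end{theorem}

\begin{proof}
Let $\mathcal L$ be the generator. For bounded $\psi$, with $\dot c$ denoting the right side of \eqref{edg},
\begin{equation}\label{gen}
\mathcal L\langle\psi,c\rangle=\langle\psi,\dot c\rangle-\frac1L\sum_{j\ge1}K(j,j)c_j(\psi_{j+1}-2\psi_j+\psi_{j-1}).
\end{equation}
The martingale part of each coordinate has variance $O(t/L)$, and the coordinates $j>\ell$ have total weight at most $N/(L\ell)$. By Gronwall's lemma, on bounded time intervals the process follows the solution of \eqref{edg} with the same initial value. The error tends to $0$ in $\|\cdot\|_0$ in probability, uniformly in that value (compare \cite{GJ}). The laws of $c^L$ are tight, and it follows that every limit law is invariant under \eqref{edg}. Every solution converges to an equilibrium, so every limit law is carried by equilibria of mass at most $\min(\rho,\rho_c)$.

It remains to bound the mass from below. Let $y''<y<\min(\rho,\rho_c)$, and take $\ell_0,j_1,\delta,\delta'$ from Lemma \ref{near}. Let $B$ be the event that $c^L$ is at distance at least $\delta'$ from $\cE$. We have just shown that $\mathbb P(B)\to0$. Put $g(x)=(y''-x)_+^2$, and let $\ell$ be so large that $Y_s\le y''$ implies $T_{\ell_0}\le y$ for all $s\ge\ell$.

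A jump from a site with $j$ particles to one with $k$ particles changes $Y_s$ by $O((\phi(j-s)+\phi(k-s))/L)$. So stationarity, \eqref{gen} and Taylor's formula give
\[
0=\E\,\mathcal Lg(Y_s)\le\E\bigl[g'(Y_s)\dot Y_s\bigr]+\frac CL\,\E N_s .
\]
Outside $B$, whenever $g'(Y_s)\ne0$, Lemmas \ref{near} and \ref{tail} give $\dot Y_s\ge\delta N_s-Ce^{-\kappa s}$. On $B$ we use $|\dot Y_s|\lesssim N_s$. Since $g'\le0$, and by \eqref{Y},
\[
-\frac d{ds}\E g(Y_s)\le\E\bigl[|g'(Y_s)|N_s\bigr]\le Ce^{-\kappa s}+C\,\E\bigl[N_s(1_B+L^{-1})\bigr].
\]
Integrate over $s\ge\ell$. For large $L$ we have $g(Y_s)\to g(N/L)=0$ as $s\to\infty$, and always $\int_\ell^\infty N_s\,ds\le N/L+1/\kappa$. Therefore
\[
\E g(T_\ell)\le\E g(Y_\ell)\le C\bigl(e^{-\kappa\ell}+\mathbb P(B)+L^{-1}\bigr).
\]
Let $L\to\infty$ and then $\ell\to\infty$. Under every limit law the mass is at least $y''$ almost surely. Since $y''<\min(\rho,\rho_c)$ was arbitrary, the limit is $c^{\min(\rho,\rho_c)}$.
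\end{proof}

\section{CONCLUSION}

The condensation transition of exchange-driven growth is structurally stable. It persists in an open neighbourhood of every detailed balance kernel satisfying (H1) and (H2), and one neighbourhood works for all masses and all initial data. The same holds for condensation in the invariant measure of the particle system. The reason is that the corrected free energy \eqref{cH} remains a Lyapunov function after reversibility is lost.

The results have three limitations. First, $R$ must be small. We do not expect convergence for arbitrary kernels, since related cluster models without detailed balance can oscillate \cite{PV}. Second, the kernels are bounded, so the linearly growing sum kernels of \cite{EV} are not covered. Third, the threshold $20$ for $\gamma=1$ comes only from \eqref{sum}. For zero-range rates $1+p/j$, condensation occurs as soon as $p>2$ \cite{GSS}.

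We also do not claim that the exponent in Theorem \ref{thmR} is optimal. For zero-range rates and Poisson initial data, the formal analysis of \cite{GD} predicts condensate clusters of size $t^{1/(1+\gamma)}$. This corresponds to a relative entropy of order $t^{-\gamma/(1+\gamma)}$. It is natural to expect the same law without detailed balance, and to expect that in Theorem \ref{thmN} the excess particles occupy a single site. Neither statement is proved here.

\end{document}
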